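\documentclass[12pt]{article}

\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\title{Elementary Proof of Seregin's Liouville Type Theorem for Stationary Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seregin proved that a smooth stationary Navier-Stokes flow in $\mathbb R^3$ vanishes if its velocity lies in $L_6\cap BMO^{-1}$. We derive this from two integrations by parts and an explicit formula for the vector potential.
\end{abstract}

\section{Introduction}

This note concerns the Liouville problem for the system
\begin{equation}\label{nse}
u\cdot\nabla u-\Delta u=\nabla p,\qquad \dv u=0
\end{equation}
in $\mathbb R^3$, that is, the problem of finding conditions which force a smooth solution $u$ to vanish. A classical one is $u\in L_{9/2}(\mathbb R^3)$, see Galdi \cite{Galdi}.

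Seregin \cite{Ser16} found a condition involving a potential of $u$. Write $[d]_{x,r}$ for the average of $d$ over the ball $B(x,r)$, and put $B(r)=B(0,r)$. The notation $u\in BMO^{-1}(\mathbb R^3)$ means that $u_i=d_{ij,j}$ for a skew symmetric tensor $d$ with
$$\Gamma:=\sup_{x\in\mathbb R^3,\,r>0}\frac1{|B(r)|}\int\limits_{B(x,r)}|d-[d]_{x,r}|\,dy<\infty .$$
We give a new proof of his theorem.

\begin{theorem}[Seregin \cite{Ser16}]\label{main}
Let $u\in BMO^{-1}(\mathbb R^3)$ be a smooth solution of \eqref{nse}. Then $u\equiv0$ in each of the following cases:

\noindent
(A) $\nabla u\in L_2(\mathbb R^3)$;

\noindent
(B) $u\in L_6(\mathbb R^3)$.
\end{theorem}

The proof in \cite{Ser16} tests \eqref{nse} with a cut-off velocity, corrected by Bogovskii's operator. It relies on the $L_s$ theory of that operator, the John-Nirenberg inequality, an iteration lemma, Sobolev inequalities, and the maximal function. Seregin later removed conditions (A) and (B) and allowed the potential to grow \cite{Ser19}. Chae and Wolf \cite{CW} and Bang and Yang \cite{BY} allowed faster growth. These proofs dispense with the maximal function, but they keep the iteration and either Bogovskii's operator or an $L_s$ estimate of the pressure. Case (A) can also be reduced to a theorem of Galdi's type by a refined Sobolev inequality, as in Chamorro, Jarr\'in and Lemari\'e-Rieusset \cite{CJL}, who use the scheme of \cite{Ser16} to obtain $\nabla u\in L_2$.

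Our proof of Theorem \ref{main} uses none of these tools and treats both cases at once. We write $u=\rot a$ with $\dv a=0$ and test the vorticity equation with a cut-off of $a$. There is then no pressure to estimate. Every error term carries a power of the cut-off function, so no iteration is needed either. The resulting inequality has so much room that a logarithmic bound on $a$ suffices, and the heat kernel provides one directly. Apart from H\"older's inequality and basic properties of this kernel, we use only Weyl's lemma: a distribution with smooth Laplacian is smooth.

Several of the ingredients have precedents. Cutting off a vector potential is the device behind the Leray-Hopf extension of boundary data, see \cite{Galdi}. Our second integration by parts is a weighted variant of \cite[Lemma 2.1]{Ser19}, and the quantity on the right of \eqref{Cacc} below corresponds to the growth condition in \cite{CW}. The splitting into three ranges of scales in \eqref{split} is familiar from logarithmic inequalities of Brezis-Gallouet type. Coiculescu and Yang \cite{CY} also avoid the pressure by passing to the vorticity equation, within a different method for solutions with finite Dirichlet integral.

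\section{Proof of Main Result}

Throughout, $\omega=\rot u$. The letter $c$ stands for absolute constants, and $C$ for constants that may depend on $u$ and $d$.

\subsection{Caccioppoli Type Inequality}

Let $u$ be a smooth solution of \eqref{nse}, and let $a$ be a smooth vector field in $B(R)$ such that
\begin{equation}\label{pot}
\rot a=u,\qquad \dv a=0 .
\end{equation}
We claim that
\begin{equation}\label{Cacc}
\int\limits_{B(R/2)}|\omega|^2dx\leq\frac c{R^4}\int\limits_{B(R)}(1+|a|^2)^3dx .
\end{equation}

Since $u\cdot\nabla u=\omega\times u+\frac12\nabla|u|^2$, applying $\rot$ to \eqref{nse} and to \eqref{pot} gives
\begin{equation}\label{pair}
\Delta\omega=\rot(\omega\times u),\qquad -\Delta a=\omega .
\end{equation}
Choose $\eta\in C_0^\infty(B(R))$ with $0\le\eta\le1$, $\eta=1$ in $B(R/2)$, $|\nabla\eta|\le c/R$, and $|\Delta\eta|\le c/R^2$. Put $m=(1+|a|^2)^{1/2}$ and
$$X=\|\eta^2\omega\|_2,\qquad Y=\|\eta m\nabla a\|_2,\qquad M=\|m^3\|_2,$$
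the norms being taken over $B(R)$. The numbers $X$ and $Y$ are finite, and it is enough to show that $X\le cM/R^2$.

Multiply the first equation in \eqref{pair} by $\varphi a$, where $\varphi=\eta^4$, and integrate by parts. We have
$$\Delta(\varphi a)=-\varphi\omega+2(\nabla\varphi\cdot\nabla)a+a\Delta\varphi,\qquad
\rot(\varphi a)=\varphi u+\nabla\varphi\times a,$$
and $(\omega\times u)\cdot u=0$. Hence
$$\int\varphi|\omega|^2dx=\int\Big[\omega\cdot\big(2(\nabla\varphi\cdot\nabla)a+a\Delta\varphi\big)-(\omega\times u)\cdot(\nabla\varphi\times a)\Big]dx .$$
Here $|\nabla\varphi|\le c\eta^3/R$, $|\Delta\varphi|\le c\eta^2/R^2$, and $|u|\le c|\nabla a|$. So the integrand on the right is at most $c\eta^2|\omega|\,(\eta m|\nabla a|/R+m^3/R^2)$, and the Cauchy-Schwarz inequality yields
\begin{equation}\label{X}
X\le c\Big(\frac YR+\frac M{R^2}\Big).
\end{equation}

Next, multiply the second equation in \eqref{pair} by $\eta^2m^2a$ and integrate by parts:
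$$Y^2+\frac12\int\eta^2\big|\nabla|a|^2\big|^2dx=\int m^2a\cdot\big(\eta^2\omega-2\eta(\nabla\eta\cdot\nabla)a\big)dx .$$
Since $m^2|a|\le m^3$ and $m\ge1$, the Cauchy-Schwarz inequality and \eqref{X} give
$$Y^2\le M\Big(X+\frac{cY}R\Big)\le c\Big(\frac MR\,Y+\frac{M^2}{R^2}\Big).$$
Thus $Y\le cM/R$. By \eqref{X}, $X\le cM/R^2$, which proves \eqref{Cacc}.

\subsection{Vector Potential}

We now show that, in either case of Theorem \ref{main}, system \eqref{pot} has a smooth solution in $\mathbb R^3$ with
\begin{equation}\label{log}
\sup_{B(R)}|a|\le C(1+\log R)\qquad\text{for all }R\ge1 .
\end{equation}

By the definition of $\Gamma$, we have $|[d]_{x,r}-[d]_{x,2^jr}|\le2^{3j}\Gamma$ for $j\ge0$, whence
$$\int\limits_{B(x,2^jr)}|d-[d]_{x,r}|\,dy\le c\,\Gamma\,2^{6j}r^3 .$$
In particular, $d$ and $u$ are tempered distributions, and we may define
$$U(\cdot,t)=G_t*u,\qquad\Omega=\rot U,\qquad\text{where }G_t(z)=(4\pi t)^{-3/2}e^{-|z|^2/4t}.$$
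Let $r=\sqrt t$ and $k=0,1,2$. The kernel $\nabla^{k+1}G_t$ has zero integral and is bounded by $cr^{-k-4}(1+|z|/r)^{-7}$. Summing over dyadic shells around $x$, we obtain
\begin{equation}\label{heat}
|\nabla^kU(x,t)|\le c\int|\nabla^{k+1}G_t(x-y)|\,|d(y)-[d]_{x,r}|\,dy\le Ct^{-\frac{k+1}2}.
\end{equation}
Furthermore, H\"older's inequality bounds $|\Omega|$ by $\|G_t\|_2\|\omega\|_2$ in case (A), and by $\|\nabla G_t\|_{6/5}\|u\|_6$ in case (B). Both norms of the kernel are constant multiples of $t^{-3/4}$. Altogether,
$$|\Omega|\le Ct^{-3/4},\qquad|\Omega|\le Ct^{-1},\qquad|\nabla\Omega|\le Ct^{-3/2}.$$

Define
\begin{equation}\label{a}
a(x)=\int\limits_0^\infty\big(\Omega(x,t)-\Omega(0,t)\big)dt .
\end{equation}
For $R\ge1$, the last three bounds show that this integral converges uniformly in $B(R)$, and that there
\begin{equation}\label{split}
|a|\le C\Big(\int\limits_0^1t^{-3/4}dt+\int\limits_1^{R^2}t^{-1}dt+R\int\limits_{R^2}^\infty t^{-3/2}dt\Big)=C(6+2\log R).
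\end{equation}
This is \eqref{log}.

To check \eqref{pot}, note that $\dv\Omega=0$ and $\rot\Omega=-\Delta U=-\partial_tU$. So the part of \eqref{a} over $\varepsilon<t<T$ is divergence free, and its curl is $U(\cdot,\varepsilon)-U(\cdot,T)$. Now $U(\cdot,\varepsilon)\to u$ in the sense of distributions as $\varepsilon\to0$, while $U(\cdot,T)\to0$ as $T\to\infty$ by \eqref{heat}. Hence \eqref{pot} holds in the sense of distributions. It follows that $-\Delta a=\omega$, and $a$ is smooth by Weyl's lemma.

\subsection{Proof of (A) and (B)}

Inserting \eqref{log} into \eqref{Cacc}, we find
$$\int\limits_{B(R/2)}|\omega|^2dx\le\frac{C(1+\log R)^6}R\to0\qquad\text{as }R\to\infty .$$
Therefore $\omega=0$, and so $\Omega=G_t*\omega=0$. Formula \eqref{a} gives $a=0$, and thus $u=\rot a=0$. Theorem \ref{main} is proved. \qed

\subsection{Remarks}

The following two by-products are not needed for Theorem \ref{main}.

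1. The tensor $d$ served only to prove \eqref{heat}. The cases $k=1,2$ of that bound follow from the case $k=0$, because $U(\cdot,t)=G_{t/2}*U(\cdot,t/2)$. So the same proof works with $BMO^{-1}$ replaced by the larger space $\dot B^{-1}_{\infty,\infty}$ of tempered distributions with $\sup_{t>0}\sqrt t\,\|G_t*u\|_\infty<\infty$. In case (B), this is the endpoint $s=6$ of the condition $u\in L_s\cap\dot B^{3/s-3/2}_{\infty,\infty}$, which is treated for $9/2<s<6$ in \cite[Theorem 1]{CJL}.

2. Inequality \eqref{Cacc} also recovers the result of \cite{Ser19} that $u\in BMO^{-1}$ alone implies $u=0$, if one admits two standard facts \cite{Stein}. The first is that the Riesz transforms $\mathcal R_i$ are bounded on $L_6(\mathbb R^3)$. The second is the John-Nirenberg bound $\int_{B(R)}|d-[d]_{0,R}|^6dx\le c\,\Gamma^6R^3$. Indeed, $u=\rot b$ with $b=(d_{23},d_{31},d_{12})$. Let $f$ equal $b-[b]_{0,R}$ in $B(R)$ and zero elsewhere, and put $a_i=f_i+\mathcal R_i\mathcal R_jf_j$. Then $a$ satisfies \eqref{pot} in $B(R)$, is smooth there by Weyl's lemma, and $\|a\|_6^6\le c\,\Gamma^6R^3$. By \eqref{Cacc},
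$$\int\limits_{B(R/2)}|\omega|^2dx\le\frac{c(1+\Gamma^6)}R$$
for every $R>0$, so that $\omega=0$. Then $\partial_tU=-\rot\Omega=0$, and \eqref{heat} with $k=0$ and $t\to\infty$ gives $u=0$.

\end{document}
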